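\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Ran}{\R_{\mathrm{an}}}
\newcommand{\Rae}{\R_{\mathrm{an},\exp}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Toric resolution of plurisubharmonic singularities]
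{Toric resolution of definable plurisubharmonic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a resolution theorem for plurisubharmonic germs definable in the o-minimal structure $\Rae$, in every dimension. After finitely many sequences of local blow-ups, such a germ has the same multiplier ideals, for all exponents, as a convex function of $\log|y_1|,\dots,\log|y_n|$. Hence all its jumping numbers are computed on one finite collection of cones of monomial valuations. We also obtain pointwise normal forms when the exponential of the germ is H\"older continuous.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Consider a plurisubharmonic germ $\varphi\not\equiv-\infty$ at the origin $o\in\C^n$. Its singularity is measured by the multiplier ideals
\[\cI(c\varphi)_o:=\{f\in\cO_o:|f|^2e^{-2c\varphi}\text{ is integrable near }o\},\]
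or equivalently by the jumping numbers $c_o^{\fq}(\varphi):=\sup\{c\ge0:\fq\subset\cI(c\varphi)_o\}$ of the nonzero ideals $\fq\subset\cO_o$. If $\varphi$ has analytic singularities, a single log resolution computes all of them.

For general $\varphi$, the work of Boucksom-Favre-Jonsson \cite{BFJ} and the strong openness theorem of Guan-Zhou \cite{GZ} show that these invariants carry the same information as the Lelong numbers on all modifications. Bao-Guan-Mi-Yuan \cite{BGMY} introduced Zhou valuations. Bao-Guan-Yuan \cite{BGY} showed that, when $\varphi\ge N\log|z|+O(1)$, each jumping number is computed in a suitable sense by one of them. Jonsson-Musta\c{t}\u{a} \cite{JM} conjectured that valuations computing asymptotic jumping numbers are quasimonomial. Xu \cite{Xu} proved the weak form for $\fq=(1)$. The full conjecture was recently proved by Bao-Guan-Mi-Sun-Yuan-Zhou \cite{BGMSYZ}, who identified Zhou valuations, up to scaling, with quasimonomial valuations.

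These results treat one jumping number at a time, on a model that depends on $\fq$. They leave open the problem of resolving $\varphi$ itself.

\begin{Question}\label{q}
Which plurisubharmonic germs can be brought to a monomial normal form by finitely many blow-ups?
\end{Question}

Some finiteness assumption is needed, because $\sum_k2^{-k}\log|z_2-z_1/k|$ has poles along infinitely many lines. The normal form must also be more general than $\sum a_i\log|y_i|$. For example, the Kiselman numbers $s_1s_2/(s_1+s_2)$ of
\begin{equation}\label{eq:jacobi}
\frac{\log|z_1|\,\log|z_2|}{\log|z_1|+\log|z_2|}
\end{equation}
are not piecewise linear in $s$. The appropriate normal form is a \emph{toric} function, that is, a convex increasing function of the $\log|y_i|$. Guenancia \cite{Gue} computed the multiplier ideals of such functions. Singularities like \eqref{eq:jacobi} were found on the line bundle of Jacobi forms by Burgos Gil-Kramer-K\"uhn \cite{BKK}, and Botero-Burgos Gil-Holmes-de Jong \cite{BBHJ} studied them under the name of toroidal singularities. In those works the toric coordinates are given in advance or come from an explicit formula.

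We answer Question \ref{q} affirmatively for all germs definable in $\Rae$. This hypothesis concerns only the real geometry of the graph of $\varphi$.

\subsection{Resolution of definable germs}
Call $\varphi$ \emph{definable} if the restriction of $e^{\varphi}$ to some ball about $o$ is definable in $\Rae$ (see \cite{DM94,DM96}). This covers every germ obtained from restricted real analytic functions by arithmetic operations, $\exp$, $\log$, and suprema or infima over definable families. Parametric integrals of globally subanalytic functions are definable \cite{CLR}, and so are period maps \cite{BKT}. No continuity is assumed, and the singularity need not be isolated.

A \emph{local blow-up} of a complex manifold is the blow-up of an open subset along a smooth nowhere dense closed center. Write $\Delta=\Delta^n$ for the unit polydisc. A \emph{unit} is a holomorphic function without zeros near $\overline\Delta$.

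\begin{Definition}
A chart is a map $\pi\colon\Delta\to\C^n$ obtained by restricting a finite composition of local blow-ups to a relatively compact coordinate polydisc.
\end{Definition}

For $u$ plurisubharmonic near $\overline\Delta$ and $s\in\R^n_{\ge0}$, put $t^s=(t^{s_1},\dots,t^{s_n})$, $|s|=\sum s_i$, and
\[\tilde u(y):=\max_{|\zeta_1|=\dots=|\zeta_n|=1}u(\zeta_1y_1,\dots,\zeta_ny_n),\qquad
\nu_s(u):=\lim_{t\to0^+}\frac{\tilde u(t^s)}{\log t}.\]
The function $\tilde u\ge u$ is toric, and $\nu_s(u)$ is a Kiselman number of $u$.

\begin{Theorem}\label{thm:main}
Let $\varphi$ be a definable plurisubharmonic germ at $o\in\C^n$. There are finitely many charts $\pi_j$, with $\pi_j(0)=o$, such that:

$(1)$ the sets $\pi_j(\frac12\overline\Delta)$ cover a neighborhood of $o$;

$(2)$ the Jacobian of $\pi_j$ is a unit times $y^{a_j-(1,\dots,1)}$ for some $a_j\in\Z^n_{>0}$, and the pullback of the maximal ideal of $o$ is generated by a monomial;

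$(3)$ the functions $u_j:=\varphi\circ\pi_j$ satisfy
\[\cI(cu_j)=\cI(c\tilde u_j)\quad\text{on }\Delta,\quad\text{for all }c>0.\]
The same charts can be chosen for finitely many germs at once.
\end{Theorem}

We do not know whether the local blow-ups can be replaced by one proper modification, or whether the theorem extends to other o-minimal structures.

\subsection{Jumping numbers}
Let $w_s(\sum f_\alpha y^\alpha):=\min\{\langle s,\alpha\rangle:f_\alpha\ne0\}$ be the monomial valuation with weight $s$. In the next statement the charts do not depend on $f$, $c$ or $\fq$.

\begin{Corollary}\label{cor:jump}
In Theorem \ref{thm:main}, a germ $f$ belongs to $\cI(c\varphi)_o$ if and only if
\begin{equation}\label{eq:member}
w_s(f\circ\pi_j)+\langle a_j,s\rangle>c\,\nu_s(u_j)\quad\text{for all $j$ and all }s\in\R^n_{\ge0}\setminus\{0\}.
\end{equation}
In particular, for every nonzero ideal $\fq$,
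\[c_o^{\fq}(\varphi)=\min_j\ \min_{|s|=1}\frac{\langle a_j,s\rangle+w_s(\pi_j^*\fq)}{\nu_s(u_j)}.\]
\end{Corollary}

\subsection{Pointwise normal forms}
Let $\Ran^{\R}$ be the structure generated by restricted analytic functions and all real power functions.

\begin{Corollary}\label{cor:point}
In Theorem \ref{thm:main}, the following hold on $\frac12\overline\Delta$.

$(1)$ If $e^\varphi$ is H\"older continuous, then $(1+\eps)\tilde u_j-C_\eps\le u_j\le\tilde u_j$ for every $\eps>0$.

$(2)$ If $e^\varphi$ is continuous and definable in $\Ran^{\R}$, there are finitely many $b_{jk}\in\R^n_{\ge0}$ with
\[u_j=\log\sum_k|y_1|^{b_{jk1}}\cdots|y_n|^{b_{jkn}}+O(1).\]
The exponents are rational if $e^\varphi$ is also subanalytic.
\end{Corollary}

The proof of Theorem \ref{thm:main} has two main ingredients. Proposition \ref{p:generic} shows that a single holomorphic function detects the curves along which a definable plurisubharmonic function exceeds its Kiselman numbers. Proposition \ref{p:wedge} places an arbitrary curve of a definable set, uniformly, in the image of a polydisc that also contains a generic curve of that set. We combine them with Cutkosky's local monomialization \cite{Cut} and a compactness argument modeled on Hironaka's vo\^ute \'etoil\'ee \cite{Hir}. The results of \cite{BGMSYZ} are not used.

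\section{Preparations}

This section collects the tools from o-minimal geometry, pluripotential theory and resolution of singularities.

\subsection{Some results about definable sets}
From now on, ``subanalytic'' means definable in $\Ran$. We freely use definable choice, dimension theory and analytic cell decomposition in $\Ran$ and $\Rae$ (see \cite{DM94,DM96}).

A \emph{model} is an elementary extension of $\Ran$. Its \emph{finite} elements are those bounded by a real number, and each is its real standard part plus an infinitesimal. Convergent power series can be evaluated at infinitesimal tuples. We write $K\langle a\rangle$ for the submodel generated by a submodel $K$ and a tuple $a$. A $k$-tuple is \emph{independent} over $K$ (by default, over $\R$) if it lies in no set of dimension less than $k$ definable over $K$.

\begin{Lemma}[{\cite[\S4]{DMM}, see also \cite{MM}}]\label{l:QE}
Every set definable in $\Rae$ is a finite Boolean combination of equations and inequalities between compositions of subanalytic functions and $\log$, where $\log x:=0$ for $x\le0$.
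\end{Lemma}

\begin{Lemma}[Preparation theorem, \cite{LR,Mil}]\label{l:prep}
Let $Z\subset\R^m\times\R$ be subanalytic, and let $g_1,\dots,g_l$ be subanalytic functions on $Z$. Then $Z$ is a finite union of subanalytic graphs over subsets of $\R^m$ and bands $\{x\in B,\ a_-(x)<y<a_+(x)\}$, such that on each band
\[g_i=A_i(x)|y-\theta(x)|^{q_i}\,U_i\bigl(B_1(x)|y-\theta(x)|^{r_1},\dots,B_N(x)|y-\theta(x)|^{r_N}\bigr).\]
Here $A_i,B_j,\theta$ are subanalytic, the graph of $\theta$ misses the band, and $q_i,r_j\in\Q$. The argument of $U_i$ has bounded range, and $U_i$ is analytic and nowhere zero near the closure of that range.
\end{Lemma}

The lemma holds in every model, with parameters treated as extra variables $x$.

\begin{Lemma}[\cite{DL}]\label{l:res}
Let $\cO$ be a convex subring of a model. Its residue field is a model in such a way that the residue map $a\mapsto\bar a$ is elementary on every submodel contained in $\cO$. If $a\in\cO^k$ and $\bar a$ is independent, then $\R\langle a\rangle\subset\cO$.
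\end{Lemma}

We need the following form of Puiseux expansion.

\begin{Lemma}\label{l:puiseux}
Let $\val$ be the valuation of a convex subring of a model, and suppose that it is trivial on a submodel $K_0$. Let $b_1,\dots,b_r>0$ have $\Q$-linearly independent values. Then $b$ is independent over $K_0$, and the value group of $K_0\langle b\rangle$ is $\bigoplus\Q\val(b_j)$.

Moreover, any finitely many finite elements of $K_0\langle b\rangle$ are convergent power series in a tuple $(P,Z)$. Here $P$ consists of infinitesimals of $K_0$, and $Z_j=Cb^{e_j}$ has positive value, where $0<C\in K_0$ and $e_1,\dots,e_r\in\Q^r$ is a basis of a lattice containing $\Z^r$.
\end{Lemma}

\begin{proof}
Call $cb^q$, with $c\in K_0$ and $q\in\Q^r$, a term. A finite term is a real number plus an infinitesimal term. We claim that every element of $K_0\langle b\rangle$ is a term times an invertible convergent power series in infinitesimal terms. Elements of this form are stable under products and rational powers of absolute values, and the finite ones are power series in infinitesimal terms.

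Assume the claim for $K'=K_0\langle b_1,\dots,b_{r-1}\rangle$. Then $\val(b_r)\ne\val(\theta)$ for every $\theta\in K'$. So $b_r\notin K'$, and $|b_r-\theta|$ equals $b_r(1-\theta/b_r)$ or $|\theta|(1-b_r/\theta)$, with an infinitesimal quotient. Thus $|b_r-\theta|$ has the required form, and Lemma \ref{l:prep} gives the claim. The first two assertions follow.

Let $c_ib^{q_i}$ be the nonzero infinitesimal terms needed for the given elements. If $q_i\ne0$, then $\val(b^{q_i})>0$. By Perron's lemma (see \cite{KK}), the lattice generated by $\Z^r$ and the $q_i$ has a basis $e_j$ with $\val(b^{e_j})>0$ and $q_i=\sum_jn_{ij}e_j$, where $n_{ij}\in\Z_{\ge0}$. Take $C=\max(1,\max_i|c_i|)$. Then $c_ib^{q_i}$ is a finite element of $K_0$ times a monomial in $Z$.
\end{proof}

Put $\ell_1=\log(1/t)$ and $\ell_{k+1}=\log\ell_k$. Inside the field of definable germs at $t=0^+$, consider the model
\[H:=\R\langle t,\ell_1,\ell_2,\dots\rangle.\]
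Apply Lemma \ref{l:puiseux} to the ring of finite elements. It shows that each nonzero $h\in H$ is $t^{q_0}\ell_1^{q_1}\cdots\ell_k^{q_k}$ times a germ with a finite nonzero limit, where $q_i\in\Q$. Hence $H$ is closed under $\log$, and
\[\ord h:=\lim_{t\to0^+}\frac{\log|h(t)|}{\log t}=q_0\]
is a valuation with a convex valuation ring. This ring contains $\log h$ for every $h>0$. We extend $\ord$ to $H[i]$ and apply it to tuples coordinatewise.

\subsection{Plurisubharmonic functions along curves}
All plurisubharmonic functions below are different from $-\infty$. For such a function $u$ near $\overline\Delta{}^M$, let $\fb_m=\cI(mu)$, and let $|\fb_m|$ be the norm of a finite set of generators. Demailly's approximation theorem \cite{Dem} gives, for each fixed $m$,
\begin{equation}\label{eq:dem}
u(y)-O(1)\le\frac1m\log|\fb_m(y)|\le\sup_{B(y,r)}u+\frac Mm\log\frac1r+O(1),
\end{equation}
uniformly in $y\in\overline\Delta{}^M$ and small $r$.

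A \emph{curve} in an open set of $\C^M$ is an element $Y\in H[i]^M$ whose limit lies in that set. A holomorphic arc, restricted to $t>0$, is a curve. Define
\[\ord_Yu:=\sup\{\lambda:\text{for some $N$, }u\le\lambda\log t\text{ on $B(Y(t),t^N)$ for all small }t\}.\]

\begin{Lemma}\label{l:ord}
$(1)$ $\ord_Yu=\lim_m\frac1m\ord|\fb_m(Y)|$.

$(2)$ For a holomorphic map $F$ we have $\ord_Y(u\circ F)\ge\ord_{F(Y)}u$. Equality holds if $F$ is equidimensional and its Jacobian does not vanish identically along $Y$.

$(3)$ $0\le\nu_s(u)-\frac1mw_s(\fb_m)\le\frac Mm|s|$. In particular $\nu_s(u)$ is continuous and concave on $\R^M_{\ge0}$. For every $\eps>0$,
\begin{equation}\label{eq:kis}
-\nu_s(u)-\eps|s|-C_\eps\le\tilde u(e^{-s})\le-\nu_s(u)+C.
\end{equation}

$(4)$ If $Y$ is a curve in $\Delta^M$ with nonzero coordinates and $s=\ord Y$, then $\tilde u(Y(t))=(\nu_s(u)+o(1))\log t$ and $\ord_Y\tilde u=\nu_s(u)\le\ord_Yu$.
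\end{Lemma}

\begin{proof}
For (1), use \eqref{eq:dem} with $r=t^N$, and note that holomorphic functions vary by $O(t^N)$ on $B(Y(t),t^N)$.

The inequality in (2) holds because $F$ is locally Lipschitz. A nonzero Jacobian along $Y$ has finite order. The inverse function theorem then shows that $F(B(Y,t^N))$ contains $B(F(Y),t^{N'})$ for some $N'$, which gives equality.

For (3), the left side of \eqref{eq:dem} gives $w_s(\fb_m)\le m\nu_s(u)$. Use the right side on $\{|y_j|\le e^{-s_j}/2\}$, with $r$ a small multiple of $e^{-|s|}$. Together with Cauchy's inequalities it gives
\[\tilde u(e^{-s})\ge-\frac1mw_s(\fb_m)-\frac Mm|s|-C_m.\]
The upper bound in \eqref{eq:kis} follows from convexity. Finally, (4) follows from (3).
\end{proof}

Call a holomorphic arc $\gamma\colon(\C,0)\to\Delta$ \emph{admissible} if none of its coordinates vanishes identically. Say that $u$ is \emph{toric along arcs} if $\ord_\gamma u=\nu_{\ord\gamma}(u)$ for all admissible $\gamma$.

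\begin{Lemma}\label{l:arcs}
If $u$ is toric along arcs, then $\cI(cu)=\cI(c\tilde u)$ on $\Delta$ for all $c>0$.
\end{Lemma}

\begin{proof}
By Lemma \ref{l:ord}(1) and (3), the Lelong number at a point is the order along a very general line through it. Let $\varpi$ be a smooth modification over a point of $\Delta$, let $p$ be a point above it, and let $\gamma$ be the image of a very general line through $p$ in local coordinates. By Lemma \ref{l:ord}(2), the Lelong numbers of $u\circ\varpi$ and $\tilde u\circ\varpi$ at $p$ are $\ord_\gamma u$ and $\ord_\gamma\tilde u$. These agree by hypothesis and Lemma \ref{l:ord}(4). By \cite[Theorem A]{BFJ}, equality of all such Lelong numbers gives $\bigcup_{c'>c}\cI(c'u)=\bigcup_{c'>c}\cI(c'\tilde u)$. Strong openness \cite{GZ} finishes the proof.
\end{proof}

\subsection{Local monomialization}

\begin{Lemma}[Cutkosky \cite{Cut}]\label{l:cut}
Let $F\colon\Delta^M\to\Omega\subset\C^n$ be holomorphic of generic rank $n$. There are finitely many triples $(\sigma,F_1,\pi)$ with $\pi\circ F_1=F\circ\sigma$, where $\pi\colon X\to\Omega$ is a finite composition of local blow-ups and $\sigma\colon\Delta^M\to\Delta^M$, $F_1\colon\Delta^M\to X$ are holomorphic, such that:

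$(1)$ each component of $\sigma$ is a monomial times a unit;

$(2)$ in coordinates on an open subset of $X$, $F_1(y)=(y^{c_1},\dots,y^{c_n})$ with $c_1,\dots,c_n$ linearly independent;

$(3)$ the sets $\sigma(\frac12\overline\Delta{}^M)$ cover a neighborhood of $0$.
\end{Lemma}

This is the strong form of \cite[Theorems 1.2 and 1.3]{Cut}, proved in that paper, in which a given analytic subset of the source is also made monomial. We take that subset to be the union of the coordinate hyperplanes. We also shrink to a polydisc about the center of each \'etoile before passing to a finite cover. See also \cite{BB}.

\section{Orders along generic curves}

For an arbitrary plurisubharmonic function, countably many conditions are needed to ensure that a curve is generic. In the definable case one condition suffices, for all weights at once.

\begin{Proposition}\label{p:generic}
Let $\psi$ be plurisubharmonic and definable near $\overline\Delta{}^M$. There is a holomorphic function $h\not\equiv0$ on $\Delta^M$ with the following property. If $Y$ is a curve in $\Delta^M$ with nonzero coordinates, $s=\ord Y\ne0$, and $\ord h(Y)=w_s(h)$, then $\ord_Y\psi=\nu_s(\psi)$.
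\end{Proposition}

\begin{proof}
\emph{Step 1: construction of $h$.} Let $s\in\R^M_{\ge0}$ have support $J\ne\emptyset$, and put $U_J=\{p\in\C^M:|p_j|<1\text{ for }j\notin J\}$. A holomorphic function $f$ on $\Delta^M$ is the sum of its homogeneous parts $f_{s,k}$ of $s$-weight $k$. These are polynomial in the variables indexed by $J$, hence holomorphic on $U_J$. Let $\ini_sf$ be the first nonzero part. For $p\in U_J$ put
\[d(s,p):=\lim_{t\to0^+}\frac{1}{\log t}\sup\{\psi(t^s(p+\eta)):|\eta_j|\le t\text{ for all }j\},\]
where products of vectors are taken coordinatewise.

With $\log|f|$ in place of $\psi$, this limit is $\min_k(k+\mult_pf_{s,k})$, and it is unchanged if the radius $t$ is halved. Let $d_m(s,p)$ be the minimum of these numbers over fixed generators $f$ of $\fb_m=\cI(m\psi)$. By \eqref{eq:dem},
\[0\le d(s,p)-\frac1md_m(s,p)\le\frac Mm(1+|s|).\]
Set $B_s=\{p\in U_J:d(s,p)>\nu_s(\psi)\}$. The formula for $d_m$ shows that $B_s$ is stable under $p\mapsto\tau^sp$ for $\tau>0$. If none of the initial forms $\ini_sf$ of the chosen generators vanishes at $p$, then $d_m(s,p)=w_s(\fb_m)$ for all $m$, and $p\notin B_s$ by Lemma \ref{l:ord}(3).

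Each $f$ has only finitely many initial forms, as they correspond to faces of its Newton polyhedron. So the union $B_J$ of the $B_s$, over all real $s$ with support $J$, is covered by countably many zero sets of nonzero holomorphic functions on $U_J$. The set $B_J$ is definable, hence a finite union of connected real analytic cells. By Baire's theorem and the identity theorem, each cell lies in one of these zero sets. Thus some nonzero holomorphic function $h_J$ on $U_J$ vanishes on $B_J$.

For $p\in B_s$ we get $h_J(\tau^sp)=0$ for all $\tau>0$, so $\ini_sh_J(p)=0$. Put $h=\prod_Jh_J$. Then
\begin{equation}\label{eq:h}
\ini_sh=0\quad\text{on }B_s,\quad\text{for every }s\ne0.
\end{equation}

\emph{Step 2: curves.} Let $Y$ be as in the statement. By Lemma \ref{l:ord}(4), it suffices to rule out $\ord_Y\psi>\nu_s(\psi)$. Suppose that this inequality holds.

Write $s=as_0$ with $s_0$ a primitive integer vector. Choose a smooth subdivision of $\R^M_{\ge0}$ having $\R_{\ge0}s_0$ as a ray. The lift $z(t)$ of $Y$ to the associated toric modification converges to a point $q$ of a standard affine chart. Its coordinates have nonnegative orders, so $s$ lies in the cone of that chart and spans an edge of it. After renumbering, $\ord z=(a,0,\dots,0)$. The modification is given by $Y(z)=z_1^{s_0}p(z')$, where $p$ is monomial in $z'=(z_2,\dots,z_M)$.

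By \eqref{eq:kis}, the function $u(z)=\psi(Y(z))-\nu_{s_0}(\psi)\log|z_1|$ is bounded above near $q$, so it extends plurisubharmonically. Our assumption gives $\ord_zu>0$. By Lemma \ref{l:ord}(1), there is an $m$ such that $\cI(mu)$ has positive order along $z(t)$.

Let $(0,z')$ be a zero of $\cI(mu)$ near $q$ with $z_2\cdots z_M\ne0$. By Skoda's theorem \cite{Sko}, $u$ has positive Lelong number there. The points $t^s(p(z')+\eta)$ with $|\eta_j|\le t$ have coordinates $(t^a(1+O(t)),z'+O(t))$. Hence $p(z')\in B_s$. By \eqref{eq:h}, the holomorphic function
\[g(z)=z_2\cdots z_M\,z_1^{-w_{s_0}(h)}h(Y(z))\]
therefore vanishes on the zero set of $(z_1)+\cI(mu)$ near $q$. By the Nullstellensatz, $g$ has positive order along $z(t)$. But this order is $\ord h(Y)-w_s(h)=0$, a contradiction.
\end{proof}

\section{Parametrizing definable sets along curves}

To treat many curves uniformly, we work in an ultrapower $\cR=H^I/\mathcal U$, where $\mathcal U$ is an ultrafilter on a set $I$. It is a model, and it inherits $\log$ and $\ord$ from $H$. The values of $\ord$ lie in the ultrapower of $\Q$. The valuation ring $\cO$ is convex and contains $\log\cR_{>0}$. Let $\mu$ be the set of infinitesimals of $\cR$.

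For $S$ definable in $\Rae$, let $S(\cR)$ consist of the tuples whose representatives, for almost all indices, lie in $S$ for small $t$. Call $Y'\in(\mu\setminus\{0\})^M$ \emph{monomial} if
\[\ord h(Y')=w_{\ord Y'}(h)\quad\text{for every nonzero convergent power series $h$ over }\C.\]
The right side is a minimum over the finitely many minimal exponents of $h$, so it can be computed index by index.

\begin{Proposition}\label{p:wedge}
Let $S\subset\R^m$ be definable in $\Rae$, and let $\xi\in S(\cR)$ have finite coordinates. There are a tuple $G$ of real convergent power series in $M$ variables and $Y,Y'\in\mu^M$ such that:

$(1)$ $G(Y)=\xi$, $G(Y')\in S(\cR)$ and $\ord G(Y')=\ord\xi$;

$(2)$ $\ord Y_j\ge\ord Y'_j$ for all $j$;

$(3)$ $Y'$ is monomial.

Given $n$, we can also arrange that the last $n$ variables do not occur in $G$ and that the last $n$ coordinates of $Y$ are zero.
\end{Proposition}

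\subsection{Abhyankar submodels}
Call a submodel of $\cR$ \emph{Abhyankar} if it has the form $\R\langle a,b\rangle$, where $a$ is a finite tuple in $\cO$ with $\bar a$ independent, and $b$ is a finite tuple of positive elements with $\Q$-linearly independent orders.

The elements $1/\ell_k$ are infinitesimal and generate a submodel contained in $\cO$. They are independent, so their residues are independent too. By the exchange property, we obtain:
\begin{equation}\label{eq:supply}
\parbox{0.82\textwidth}{over any finitely generated submodel of the residue field, there are arbitrarily long tuples of elements $1/\ell_k$ with independent residues.}
\end{equation}

\begin{Lemma}\label{l:abh}
Let $K$ be Abhyankar.

$(1)$ For $0\ne x\in\cR$ there is $\kappa\in x(1+\mu)$ such that $K\langle\kappa\rangle$ is Abhyankar.

$(2)$ Let $P$ be a finite tuple in $K\cap\mu$, and let $d\ge0$. There is a monomial tuple $(Z,w')$, with $w'\in\mu^d$ and $\ord w'=0$, such that the coordinates of $P$ are convergent power series in $Z$.
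\end{Lemma}

\begin{proof}
Write $K=K_0\langle b\rangle$ with $K_0=\R\langle a\rangle$. By Lemma \ref{l:res}, $\ord$ is trivial on $K_0$.

(1) If $\ord x$ is not in the $\Q$-span of the $\ord b_j$, take $\kappa=x$. Otherwise $x=b^qx_0$ with $\ord x_0=0$. By \eqref{eq:supply}, choose $\delta=1/\ell_k$ with $\bar\delta\notin\R\langle\bar a,\bar x_0\rangle$. Then $(a,x_0(1+\delta))$ has independent residues, and $\kappa=x(1+\delta)$ works.

(2) By Lemma \ref{l:puiseux}, $P$ is given by power series in $(P_0,Z^+)$. Here $P_0$ is an infinitesimal tuple in $K_0$, and the orders of the $Z^+_j$ are positive and linearly independent. Take a compact subanalytic set of least dimension containing $P_0$. By the uniformization theorem \cite[Theorem 0.1]{BM88}, it is the image of a compact real analytic manifold of the same dimension. Lift $P_0$ to a $K_0$-point of this manifold, and let $Z^0$ be its coordinates centered at its standard part. Then $P_0$ is given by power series in $Z^0$, and $Z^0$ is independent by minimality.

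By \eqref{eq:supply}, choose $w'$ so that $(a,w')$ has independent residues. Every nonzero power series then has order $0$ at $(Z^0,w')$. Given $h\ne0$, write it as a finite sum
\[h=\sum_{\alpha}(Z^+)^\alpha g_\alpha(Z^0,w',Z^+)\]
over its minimal exponents in the variables $Z^+$, with $g_\alpha(\cdot,\cdot,0)\not\equiv0$. Each $g_\alpha$ has order $0$ at our point, and the $(Z^+)^\alpha$ have distinct orders. So the order of $h$ is the least of these, and $Z=(Z^0,Z^+)$ works.
\end{proof}

\subsection{Removing the logarithms}
The next lemma trades logarithms for generic parameters. Its last step is a simple independence statement in the spirit of Ax's theorem \cite{Ax}.

\begin{Lemma}\label{l:log}
For $\xi\in S(\cR)$ there are an Abhyankar submodel $K$ and a set $T\subset\cR^m$, subanalytic with parameters in $K$, such that $\xi\in T\subset S(\cR)$.
\end{Lemma}

\begin{proof}
Apply Lemma \ref{l:QE}, and introduce a new variable for the argument of each logarithm, equal to $1$ when that argument is not positive. We get a subanalytic set $X$ and $v\in\cR^p_{>0}$ such that $(\xi,\log v,v)\in X$ and
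\begin{equation}\label{eq:X}
(\xi',\log v',v')\in X\ \Longrightarrow\ \xi'\in S(\cR)\qquad(\xi'\in\cR^m,\ v'\in\cR^p_{>0}).
\end{equation}
Choose such data with $p$ minimal. Monomial changes of $v$ with rational exponents preserve the form of the data.

No nontrivial monomial in $v$ lies in $[1/C,C]$ for a real $C$. Otherwise we could take it to be $v_p$ and eliminate $v_p$, since $\log$ is subanalytic on $[1/C,C]$. After a further monomial change, $v_1,\dots,v_q$ have order $0$, and $v_{q+1},\dots,v_p$ have linearly independent orders. A subscript $0$ will denote the first $q$ coordinates of a vector.

Recall that $\lambda:=\log v$ lies in $\cO^p$. By \eqref{eq:supply}, choose $c\in\mu^p$ with $\bar c$ independent over $\R\langle\bar\lambda,\bar v_0\rangle$. Put $a=\lambda+c$, $b=ve^c$, $K=\R\langle a,b\rangle$, and
\[T=\{\xi':(\xi',a+\eta,be^\eta)\in X\text{ for some }\eta\in[-1,1]^p\}.\]
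Only the restricted exponential occurs here, so $T$ is subanalytic over $K$. It contains $\xi$, and it lies in $S(\cR)$ by \eqref{eq:X}. To prove that $K$ is Abhyankar, it remains to show that $(\bar a,\bar b_0)$ is independent. This is clear if $q=0$.

Suppose that $(\bar a,\bar b_0)$ lies in a subanalytic set $V\subset\R^{p+q}$ of dimension less than $p+q$. Since $\bar c$ is independent, $(\bar\lambda+c',\bar v_0e^{c'_0})\in V$ for all $c'$ in an open box in $(-1,1)^p$. In the residue field, the coordinates of $\bar v_0$ have linearly independent values for the valuation of the ring of finite elements. So $\bar v_0$ is independent by Lemma \ref{l:puiseux}.

By definable choice and cell decomposition, there are an open subanalytic cell $D\subset\R^q_{>0}$ containing $\bar v_0$, an analytic subanalytic map $A\colon D\to\R^p$, and continuously varying open boxes $B(y)$, such that
\[(A(y)+c',\,ye^{c'_0})\in V\qquad(y\in D,\ c'\in B(y)).\]
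This map sends an open subset of $\R^{p+q}$ into $V$, so its Jacobian vanishes. Equivalently,
\begin{equation}\label{eq:form}
\bigwedge_{j=1}^q(d\log y_j-dA_j)=0\quad\text{on }D.
\end{equation}

Apply Lemma \ref{l:puiseux} with $K_0=\R$, after multiplying the $A_j(\bar v_0)$ by a monomial in $\bar v_0$ that makes them finite. At $y=\bar v_0$, each $A_j$ then equals a Laurent monomial times a convergent power series in variables $Z_k=Cy^{e_k}$, $1\le k\le q$. By independence, these equalities hold on a nonempty open subset of $D$. Thus \eqref{eq:form} is an identity of Laurent series in $Z$. Its left side is a nonzero multiple of $\bigwedge_kdZ_k/Z_k$ plus an exact form. Integrating over a small torus $\{|Z_k|=\delta\}$ gives a contradiction.
\end{proof}

\subsection{Boxes in subanalytic sets}
For a submodel $K$, let $\mathcal A_d(K)$ be the ring of functions $w\mapsto G(P,w)$ on $\mu^d$, where $G$ is a real convergent power series and $P$ is a tuple in $K\cap\mu$. Call a function \emph{prepared over $K$} if it equals $c\,G(P,w)$ with $c\in K$ and $G(0)\ne0$. Prepared functions are stable under products, and nonzero ones are stable under rational powers of their absolute values. A prepared function with finite values lies in $\mathcal A_d(K)$.

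\begin{Lemma}\label{l:box}
Let $K$ be Abhyankar. Let $T\subset\cR^m$ and $g_1,\dots,g_l\colon T\to\cR$ be subanalytic over $K$, and let $\xi\in T$. There are an Abhyankar submodel $K'\supset K$ and a map $\phi\colon\mu^d\to T$ such that $\xi\in\phi(\mu^d)$ and all $g_i\circ\phi$ are prepared over $K'$.
\end{Lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Write $\xi=(\xi',y_0)$ and apply Lemma \ref{l:prep}. If $\xi$ lies in a graph, apply the induction hypothesis to its base.

Otherwise $\xi$ lies in a band over a set $B$. Since the graph of $\theta$ misses the band, at least one wall $a_\pm$ is not identically $\pm\infty$. Let $a$ be the wall nearest to $y_0$ over $\xi'$. By Lemma \ref{l:abh}(1), choose $\kappa\in(y_0-a(\xi'))(1+\mu)$ with $K\langle\kappa\rangle$ Abhyankar, and put $\tau=a+\kappa$. Then $y_0\in\tau(\xi')+\kappa\mu$, and $\xi'$ belongs to
\[B'=\{x\in B:a_-(x)<\tau(x)-|\kappa|/2,\ \ \tau(x)+|\kappa|/2<a_+(x)\}.\]
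Apply the induction hypothesis over $K\langle\kappa\rangle$ to $B'$ and the functions $A_i$, $B_j$, $\tau-\theta$. This gives $K'$ and $\phi'$. Set
\[\phi(w,w_*)=\bigl(\phi'(w),\,\tau(\phi'(w))+\kappa w_*\bigr),\qquad w_*\in\mu.\]
The image of $\phi$ contains $\xi$ and lies in the band.

Write $(\tau-\theta)\circ\phi'=c\,G(P,w)$. On $B'$ we have $|\tau-\theta|\ge|\kappa|/2$, so $\kappa/c$ is finite. Hence
\[(y-\theta)\circ\phi=c\bigl(G(P,w)+(\kappa/c)w_*\bigr)\]
is prepared. The arguments of the $U_i$ become prepared and finite, so they lie in $\mathcal A_d(K')$. Each factor $U_i$ therefore becomes prepared, and so does $g_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:wedge}]
Take $K$ and $T$ from Lemma \ref{l:log}, and apply Lemma \ref{l:box} to the coordinate functions. Add $n$ dummy variables to $\phi$, and write $\xi=\phi(w)$ with the last $n$ coordinates of $w$ equal to zero. The coordinates of $\phi$ are prepared, so their orders are constant on $\mu^d$. They are also finite, so $\phi=G_0(P,\cdot)$ for power series $G_0$ and a tuple $P$ in $K'\cap\mu$. Lemma \ref{l:abh}(2) gives a monomial tuple $(Z,w')$ with $\ord w'=0$ and $P=G_1(Z)$. Take $G=G_0(G_1(\cdot),\cdot)$, $Y=(Z,w)$ and $Y'=(Z,w')$.
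\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Fix a ball $\Omega$ about $o$ on which $\varphi$ is plurisubharmonic and definable.

\subsection{Reduction by compactness}
Let $\mathcal E$ be the set of ultrafilters on $\Omega$ that converge to $o$ and contain all dense open subsets. It is compact in the Stone topology.

Fix $e\in\mathcal E$. Under a local blow-up over a neighborhood of $o$, it lifts uniquely to an ultrafilter containing all dense open sets. By properness the lift converges to a point, which we call the center of $e$. We can repeat this with any local blow-up over a neighborhood of the new center.

Let $I_e$ be the set of charts $\pi_\alpha$, with image relatively compact in $\Omega$, obtained from such sequences using coordinates centered at the center of $e$. Put $u_\alpha=\varphi\circ\pi_\alpha$. Write $\alpha\ge\beta$ if $\pi_\alpha=\pi_\beta\circ\pi_{\alpha\beta}$, where $\pi_{\alpha\beta}\colon\Delta\to\Delta$ fixes $0$ and each of its components is a monomial times a unit. The map $\pi_{\alpha\beta}$ is unique, because charts are open embeddings outside nowhere dense analytic sets.

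By principalization (see \cite{BM97}), further blow-ups turn any nonzero ideal at a center of $e$ into an ideal generated by a monomial. Apply this successively to the ideals blown up in a second sequence, use the universal property of blowing up, and then make the coordinates of both charts monomial. This shows that $I_e$ is directed. It also shows that the subset $I$ of charts satisfying Theorem \ref{thm:main}(2) is cofinal.

Let $\alpha\in I$ and $\alpha\ge\beta$. Let $\gamma$ be an admissible arc, and put $\gamma'=\pi_{\alpha\beta}\circ\gamma$. Then
\begin{equation}\label{eq:mono}
\nu_{\ord\gamma'}(u_\beta)\le\nu_{\ord\gamma}(u_\alpha)\le\ord_\gamma u_\alpha=\ord_{\gamma'}u_\beta=\ord_{\pi_\alpha\circ\gamma}\varphi.
\end{equation}
The first inequality holds because $\pi_{\alpha\beta}$ maps the polydisc with radii $t^{\ord\gamma_j}$ into one with radii $\min(1,Ct^{\ord\gamma'_j})$. The rest follows from Lemma \ref{l:ord}.

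\begin{Proposition}\label{p:local}
There is $\alpha\in I$ such that $u_\alpha$ is toric along arcs.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Proposition \ref{p:local}]
By \eqref{eq:mono}, being toric along arcs passes to finer charts in $I$. So for each $e$ we can choose one chart that works for finitely many given germs. It satisfies (2), and it satisfies (3) by Lemma \ref{l:arcs}. Also $\pi_\alpha(\frac12\overline\Delta)\in e$.

By compactness, there are finitely many such charts $\pi_j$ for which every $e\in\mathcal E$ contains the closed set $A=\bigcup_j\pi_j(\frac12\overline\Delta)$. Suppose that $A$ is not a neighborhood of $o$. Then the sets $(V\cap D)\setminus A$, with $V$ a neighborhood of $o$ and $D$ dense and open, form a filter base. An ultrafilter containing them lies in $\mathcal E$ and does not contain $A$. This contradiction proves (1).
\end{proof}

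\subsection{Proof of Proposition \ref{p:local}}
Suppose that the proposition is false.

\emph{Step 1: a limit of bad arcs.} By \eqref{eq:mono}, for each $\alpha\in I$ there are an admissible arc $\gamma_\alpha$, a rational number $\lambda_\alpha$ and a positive integer $N_\alpha$ such that, for small $t$,
\begin{equation}\label{eq:bad}
\nu_{\ord\gamma_\alpha}(u_\alpha)<\lambda_\alpha,\qquad
\varphi\le\lambda_\alpha\log t\ \text{ on }B\bigl(\pi_\alpha(\gamma_\alpha(t)),t^{N_\alpha}\bigr).
\end{equation}
Choose an ultrafilter $\mathcal U$ on $I$ containing all the sets $\{\alpha:\alpha\ge\beta\}$, and form $\cR=H^I/\mathcal U$. For $\beta\in I_e$, put
\[x=(\pi_\alpha\circ\gamma_\alpha)_\alpha,\qquad x_\beta=(\pi_{\alpha\beta}\circ\gamma_\alpha)_{\alpha\ge\beta}.\]
These are points of $\cR[i]^n$, and $\pi_\beta(x_\beta)=x$. They are infinitesimal, because charts can be shrunk arbitrarily. No nonzero convergent power series vanishes at $x_\beta$, because such a series becomes a monomial times a unit in all sufficiently fine charts.

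\emph{Step 2: a polydisc on which $\varphi$ is small.} Identify $\C^n$ with $\R^{2n}$. The set
\[S=\{(z,r,\rho):r>0,\ \rho>0,\ B(z,r)\subset\Omega,\ e^\varphi\le\rho\text{ on }B(z,r)\}\]
is definable, and $\xi=(x,(t^{N_\alpha})_\alpha,(t^{\lambda_\alpha})_\alpha)$ lies in $S(\cR)$. Apply Proposition \ref{p:wedge}, with $n$ dummy variables $\eta$. Write $G=(G_z,G_r,G_\rho)$, and regard $G_z$ as a $\C^n$-valued power series. Define a holomorphic germ $(\C^M,0)\to(\C^n,o)$ by
\[F=G_z+G_r\cdot\eta.\]
It has generic rank $n$, because $G_r\not\equiv0$, and $F(Y)=x$. After rescaling the variables by a real constant, $\psi=\varphi\circ F$ is plurisubharmonic and definable near $\overline\Delta{}^M$.

Put $s=\ord Y'$ and $\lambda=(\lambda_\alpha)_\alpha$. Then $s\ne0$, since $w_s(G_r)=\ord G_r(Y')>0$. The ball of radius $G_r(Y')/2$ about $F(Y')$ lies in $B(G_z(Y'),G_r(Y'))$. On this ball $e^\varphi\le G_\rho(Y')$, and $\ord G_\rho(Y')=\lambda$. Lemma \ref{l:ord}(2) therefore gives $\ord_{Y'}\psi\ge\lambda$ for almost all indices.

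Let $h$ be the function given by Proposition \ref{p:generic} for $\psi$. Since $Y'$ is monomial, $\ord h(Y')=w_s(h)$ for almost all indices. For those indices,
\begin{equation}\label{eq:poly}
\nu_s(\psi)=\ord_{Y'}\psi\ge\lambda.
\end{equation}

\emph{Step 3: monomialization.} Apply Lemma \ref{l:cut} to $F$. Its covering statement holds in every model. So for one triple $(\sigma,F_1,\pi)$ there is $y\in\cR[i]^M$ with $|y_j|\le1/2$ and $\sigma(y)=Y$. Put $z=F_1(y)$, and let $p\in X$ be its standard part. Then $\pi(z)=x$.

We claim that $e$ lifts to $X$ with center $p$, and that $z$ is the point $x_\beta$ in any chart $\beta$ centered there. Argue by induction along the local blow-ups that make up $\pi$. Suppose that the claim holds at one stage for the images of $z$ and $p$. The next blow-up takes place over a neighborhood of the image of $p$, so $e$ lifts. Let $\beta'$ be a chart at its new center. The point $x_{\beta'}$ and the next image of $z$ lie over the same point. By Step 1, that point is outside the submanifold being blown up. Hence the two points coincide, and so do their standard parts. This proves the claim.

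Let $\beta\in I_e$ be a chart at $p$ whose coordinates are those of Lemma \ref{l:cut}(2), translated by $p$ and rescaled.

\emph{Step 4: the contradiction.} Work with representatives, for almost all indices and small $t$. Let $\zeta\in\C^M$ satisfy $2/3\le|\zeta_j|\le3/2$. By Lemma \ref{l:cut}(1),
\[|\sigma_j(\zeta y(t))|\le\min(1,C|Y_j(t)|).\]
Since $\ord Y_j\ge s_j$, it follows from \eqref{eq:kis} and \eqref{eq:poly} that
\begin{equation}\label{eq:small}
\varphi\circ\pi\bigl(F_1(\zeta y(t))\bigr)=\psi\bigl(\sigma(\zeta y(t))\bigr)\le(\lambda-o(1))\log t,
\end{equation}
uniformly in $\zeta$.

We have $F_1(\zeta y)=(\zeta^{c_1}z_1,\dots,\zeta^{c_n}z_n)$, and the $c_i$ are linearly independent. So there is a real $\eps_0>0$ such that these points include all $\omega z$ with $|\log|\omega_i||\le\eps_0$. In particular they include the torus
\[\{z':|z'_i-p_i|=|z_i(t)-p_i|\text{ for all }i\}.\]
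Indeed, $|z'_i|=|z_i|$ when $p_i=0$, and $z'_i/z_i$ is close to $1$ when $p_i\ne0$.

Thus \eqref{eq:small} gives $\tilde u_\beta(x_\beta(t))\le(\lambda-o(1))\log t$. By Lemma \ref{l:ord}(4) and \eqref{eq:mono},
\[\lambda_\alpha\le\nu_{\ord(\pi_{\alpha\beta}\circ\gamma_\alpha)}(u_\beta)\le\nu_{\ord\gamma_\alpha}(u_\alpha)\]
for almost all $\alpha$. This contradicts \eqref{eq:bad}. \qed

\section{Proofs of Corollary \ref{cor:jump} and Corollary \ref{cor:point}}

We omit the index $j$ when working in one chart, and write $\mathbf 1=(1,\dots,1)$.

\begin{proof}[Proof of Corollary \ref{cor:jump}]
By \cite{Gue}, the ideal $\cI(c\tilde u)_0$ is generated by the monomials $y^\alpha$ satisfying $\langle\alpha+\mathbf 1,s\rangle>c\nu_s(u)$ for all $s\in\R^n_{\ge0}\setminus\{0\}$. So \eqref{eq:member} says that $g=y^{a-\mathbf 1}(f\circ\pi)$ lies in $\cI(c\tilde u)_0$ for each chart. Its necessity follows from a change of variables and Theorem \ref{thm:main}(3).

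Conversely, assume \eqref{eq:member}. Let $y^b$ generate the pullback of the maximal ideal. For small $\eps$, the function $g$ is holomorphic on the complete Reinhardt domain $R=\{y\in\Delta:|y^b|<\eps\}$. Regrouping its Taylor series expresses $g$ as a finite combination of monomials $y^\alpha\in\cI(c\tilde u)_0$, with coefficients holomorphic on $R$. Since $\tilde u$ increases with each $|y_i|$, a dilation shows that $|y^\alpha|^2e^{-2c\tilde u}$ is integrable on $\Delta$.

By Theorem \ref{thm:main}(3), $|g|^2e^{-2cu}$ is then integrable on the compact set $\frac12\overline\Delta\cap\{|y^b|\le\eps/2\}$. The images of these sets cover a neighborhood of $o$, so $f\in\cI(c\varphi)_o$. The formula for $c_o^\fq(\varphi)$ follows, and the minimum is attained by continuity in $s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:point}]
(1) We use the argument given in \cite{BFJ} for H\"older weights. Let $e^u$ be H\"older continuous with exponent $\kappa$. In \eqref{eq:dem}, take $r$ to be a small multiple of $e^{u(y)/\kappa}$, so that $\sup_{B(y,r)}u\le u(y)+O(1)$. Since $\cI(mu)=\cI(m\tilde u)$, we obtain for large $m$
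\[\tilde u\le\frac1m\log|\cI(mu)|+O(1)\le\Bigl(1-\frac n{m\kappa}\Bigr)u+O(1)\quad\text{on }\tfrac12\overline\Delta.\]
The second inequality extends to the poles of $u$ by continuity of $e^u$. This proves (1).

(2) The structure $\Ran^\R$ is polynomially bounded, so $e^\varphi$ is locally H\"older continuous \cite{DM96} and (1) applies. The graph of $e^{\tilde u}$ over $(0,1]^n$ is definable in $\Ran^\R$. By \cite{Ale}, its logarithmic limit set is a finite union of polyhedral cones. By \eqref{eq:kis}, this set is, up to sign, the graph of $s\mapsto\nu_s(u)$. As this function is concave and increasing,
\[\nu_s(u)=\min_k\langle b_k,s\rangle,\]
where the $b_k\in\R^n_{\ge0}$ are its gradients on finitely many open cones. In the subanalytic case $\nu_s(u)$ is rational for rational $s$, so the $b_k$ are rational.

Put $Q=\sum_k\prod_i|y_i|^{b_{ki}}$. By (1) and \eqref{eq:kis}, for every $\eps>0$,
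\[C^{-1}\le Qe^{-u}\le C_\eps|y_1\cdots y_n|^{-\eps}\]
on $\frac12\overline\Delta$ outside the coordinate hyperplanes. The function
\[\tau\mapsto\sup\{Qe^{-u}:y\in\tfrac12\overline\Delta,\ |y_1\cdots y_n|\ge\tau\}\]
is definable in $\Ran^\R$, so it is asymptotic to a multiple of a power of $\tau$ as $\tau\to0$ (see \cite{DM96}). It is $O(\tau^{-\eps})$ for every $\eps>0$, hence bounded. Thus $e^u$ and $Q$ are comparable outside the coordinate hyperplanes, and by continuity on all of $\frac12\overline\Delta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ale} D. Alessandrini, Logarithmic limit sets of real semi-algebraic sets, Adv. Geom. 13 (2013), 155--190.

\bibitem{Ax} J. Ax, On Schanuel's conjectures, Ann. of Math. (2) 93 (1971), 252--268.

\bibitem{BKT} B. Bakker, B. Klingler and J. Tsimerman, Tame topology of arithmetic quotients and algebraicity of Hodge loci, J. Amer. Math. Soc. 33 (2020), 917--939.

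\bibitem{BGMSYZ} S.J. Bao, Q.A. Guan, Z.T. Mi, X. Sun, Z. Yuan and X.Y. Zhou, Zhou valuations, asymptotic jumping numbers and quasi-monomiality, arXiv:2612.49227.

\bibitem{BGMY} S.J. Bao, Q.A. Guan, Z.T. Mi and Z. Yuan, Tame maximal weights, relative types and valuations, arXiv:2310.00368.

\bibitem{BGY} S.J. Bao, Q.A. Guan and Z. Yuan, Zhou valuations and jumping numbers, arXiv:2311.06565.

\bibitem{BB} A. Belotto da Silva and E. Bierstone, Monomialization of a quasianalytic morphism, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 56 (2023).

\bibitem{BM88} E. Bierstone and P. Milman, Semianalytic and subanalytic sets, Publ. Math. IH\'ES 67 (1988), 5--42.

\bibitem{BM97} E. Bierstone and P. Milman, Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant, Invent. Math. 128 (1997), 207--302.

\bibitem{BBHJ} A.M. Botero, J.I. Burgos Gil, D. Holmes and R. de Jong, Chern-Weil and Hilbert-Samuel formulae for singular hermitian line bundles, arXiv:2112.09007.

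\bibitem{BFJ} S. Boucksom, C. Favre and M. Jonsson, Valuations and plurisubharmonic singularities, Publ. Res. Inst. Math. Sci. 44 (2008), 449--494.

\bibitem{BKK} J.I. Burgos Gil, J. Kramer and U. K\"uhn, The singularities of the invariant metric on the Jacobi line bundle, in Recent Advances in Hodge Theory, Cambridge Univ. Press, 2016.

\bibitem{CLR} G. Comte, J.-M. Lion and J.-P. Rolin, Nature log-analytique du volume des sous-analytiques, Illinois J. Math. 44 (2000), 884--888.

\bibitem{Cut} S.D. Cutkosky, Local monomialization of analytic maps, Adv. Math. 307 (2017), 833--902.

\bibitem{Dem} J.-P. Demailly, Analytic Methods in Algebraic Geometry, Higher Education Press, Beijing, 2010.

\bibitem{DL} L. van den Dries and A. Lewenberg, $T$-convexity and tame extensions, J. Symbolic Logic 60 (1995), 74--102.

\bibitem{DMM} L. van den Dries, A. Macintyre and D. Marker, The elementary theory of restricted analytic fields with exponentiation, Ann. of Math. (2) 140 (1994), 183--205.

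\bibitem{DM94} L. van den Dries and C. Miller, On the real exponential field with restricted analytic functions, Israel J. Math. 85 (1994), 19--56.

\bibitem{DM96} L. van den Dries and C. Miller, Geometric categories and o-minimal structures, Duke Math. J. 84 (1996), 497--540.

\bibitem{GZ} Q.A. Guan and X.Y. Zhou, A proof of Demailly's strong openness conjecture, Ann. of Math. (2) 182 (2015), 605--616.

\bibitem{Gue} H. Guenancia, Toric plurisubharmonic functions and analytic adjoint ideal sheaves, Math. Z. 271 (2012), 1011--1035.

\bibitem{Hir} H. Hironaka, La vo\^ute \'etoil\'ee, Ast\'erisque 7--8 (1973), 415--440.

\bibitem{JM} M. Jonsson and M. Musta\c{t}\u{a}, Valuations and asymptotic invariants for sequences of ideals, Ann. Inst. Fourier 62 (2012), 2145--2209.

\bibitem{KK} H. Knaf and F.-V. Kuhlmann, Abhyankar places admit local uniformization in any characteristic, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 38 (2005), 833--846.

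\bibitem{LR} J.-M. Lion and J.-P. Rolin, Th\'eor\`eme de pr\'eparation pour les fonctions logarithmico-exponentielles, Ann. Inst. Fourier 47 (1997), 859--884.

\bibitem{MM} A. Macintyre and D. Marker, A failure of quantifier elimination, Rev. Mat. Univ. Complut. Madrid 10 (1997), supplement, 209--216.

\bibitem{Mil} D.J. Miller, A preparation theorem for Weierstrass systems, Trans. Amer. Math. Soc. 358 (2006), 4395--4439.

\bibitem{Sko} H. Skoda, Sous-ensembles analytiques d'ordre fini ou infini dans $\C^n$, Bull. Soc. Math. France 100 (1972), 353--408.

\bibitem{Xu} C.Y. Xu, A minimizing valuation is quasi-monomial, Ann. of Math. (2) 191 (2020), 1003--1030.

\end{thebibliography}

\end{document}
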